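\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage[T1]{fontenc}
\usepackage[margin=20mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{corollary}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[tw]{Definition}
\newtheorem{remark}[tw]{Remark}
\newtheorem{ex}[tw]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Profile decomposition on metric measure spaces]{Profile decomposition for Sobolev, Besov, and Triebel-Lizorkin embeddings on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe how compactness fails for the Sobolev embeddings of Haj{\l}asz-Sobolev, Besov, and Triebel-Lizorkin spaces. Under the lower bound on the measure that is needed for the embedding itself, and with no doubling condition or group action, every bounded sequence splits into bubbles and a small remainder. The profiles of the bubbles live on limits of rescaled copies of the space. We deduce that the sharp Sobolev constant is always attained on such a limit. We also solve the Brezis-Nirenberg problem on self-similar spaces, including Sierpi\'nski carpets: ground states exist for all $\lambda\in(0,\lambda_1)$ if and only if the spectral dimension is at least four.
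\end{abstract}

\tableofcontents

\section{Introduction}

Many existence proofs for nonlinear equations need a compact Sobolev embedding, and in many natural problems none is available. The model case is $W^{1,p}(\R^D)\hookrightarrow L^\gamma(\R^D)$ with $p<\gamma\leq p^*$, where compactness is destroyed by translations and, for $\gamma=p^*$, by dilations. There are two classical remedies. The first is to work with symmetric functions \cite{Lions82}. The second is to show that nothing else can go wrong. This is the concentration-compactness method of Lions \cite{Lions85} and Struwe \cite{Struwe}. Its final form is the profile decomposition of Solimini \cite{Solimini}, G\'erard \cite{Gerard} and Jaffard \cite{Jaffard}, extended to Besov and Triebel-Lizorkin spaces by Bahouri, Cohen and Koch \cite{BCK}.

On metric measure spaces, much is known about when compactness holds. Alvarado, G\'orka and S{\l}abuszewski \cite{AGS} gave criteria for the spaces $M^{s,p}$, $M^s_{p,q}$ and $N^s_{p,q}$ of \cite{Hajlasz,KYZ}. G\'orka \cite{Gorka} proved a Berestycki-Lions theorem, and Dymek \cite{Dymek} weakened its hypotheses and treated variable exponents. These results say nothing about a sequence that has no convergent subsequence.

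The descriptions of such sequences known to us use a group, a smooth structure or a curvature bound. Skrzypczak and Tintarev \cite{ST} found a subcritical decomposition on manifolds of bounded geometry, with profiles on manifolds at infinity. Devillanova and Tintarev \cite{DT} treated the critical embedding on compact manifolds. Nobili and Violo \cite{NV} studied extremal sequences under a lower Ricci bound, with limits on $\mathsf{RCD}$ spaces. We take from \cite{ST,NV} the idea that a profile belongs to a limit space. On fractals, subcritical equations were studied in \cite{Falconer,GHL,SchT}. We know of no earlier solution of the Brezis-Nirenberg problem \cite{BN} there.

Our aim is to obtain the second remedy on every metric measure space on which the embedding holds. Theorem \ref{main} gives the profile decomposition assuming only $\mu(B(x,r))\geq br^Q$. Theorem \ref{gamma} shows that for the Haj{\l}asz and Gagliardo energies the description is exact: every finite energy function on every limit space occurs as a profile, with no loss of energy. It follows that the sharp Sobolev constant is attained on a limit space (Theorem \ref{extremal}). Finally, Theorem \ref{BN} extends the Brezis-Nirenberg theorem, with its sharp dichotomy in the dimension, to self-similar spaces. The classical proof uses the explicit Aubin-Talenti functions. No such formula is known on a fractal, and we use an abstract profile instead. All exponents in this paper are constant.

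The paper has two further sections. Section 2 recalls the function spaces, constructs the limit spaces, and develops convergence of functions towards them. Section 3 contains the main results, in the order given above.

\section{Preliminaries}

\subsection{Metric measure spaces}
Let $(X,d)$ be a metric space with a Borel measure $\mu$ that is positive and finite on open balls $B(x,r)$. We fix $s,p,Q\in(0,\infty)$ with $sp<Q$, and put
\[
\gamma:=\frac{Qp}{Q-sp},\qquad\text{so that}\qquad \frac1p=\frac1\gamma+\frac sQ .
\]
We also fix $\kappa\in\{0,1\}$. Our standing assumption is that for some $b>0$
\begin{equation}\label{lower}
\mu(B(x,r))\geq br^Q\qquad\text{for all }x\in X\text{ and all }r>0\text{ with }\kappa r\leq1 .
\end{equation}
For $\kappa=1$ this is lower Ahlfors $Q$-regularity. The value $\kappa=0$ is used for homogeneous spaces. We write $\|\cdot\|_a$ for the $L^a$ quasi-norm, and $C$ for constants depending only on the data.

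\subsection{Sobolev, Triebel-Lizorkin and Besov spaces}
A measurable $g\geq0$ is a \texttt{scalar gradient} of $u$ if
\[
|u(x)-u(y)|\leq d(x,y)^s(g(x)+g(y))
\]
for distinct $x,y$ outside a null set. A sequence $\{g_k\}_{k\in\mathbb Z}$ is a \texttt{vector gradient} if this holds with $g_k$ in place of $g$ whenever $2^{-k-1}\leq d(x,y)<2^{-k}$. The quasi-seminorm of $\dot M^{s,p}$ is the infimum of $\|g\|_p$. For $q\in(0,\infty]$, those of $\dot M^s_{p,q}$ and $\dot N^s_{p,q}$ are the infima of the $L^p(\ell^q)$ and $\ell^q(L^p)$ quasi-norms of $\{g_k\}$. Thus $\dot M^{s,p}=\dot M^s_{p,\infty}$. These definitions make sense for any Borel measure. We set gradients equal to $\infty$ on the exceptional set, so that the inequalities hold everywhere.

We call $\{h_k\}$ a \texttt{scale gradient} of $u$ if
\[
|u(x)-u(y)|\leq2^{-ks}(h_k(x)+h_k(y))\qquad\text{whenever }d(x,y)<2^{-k}.
\]
In that case $\{2^sh_k\}$ is a vector gradient. Conversely, a vector gradient gives the scale gradient $h_k=\sup_{i\geq0}2^{-is}g_{k+i}$. Hence scale gradients define equivalent quasi-seminorms.

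Let $\dot A$ be $\dot M^s_{p,q}$ or $\dot N^s_{p,q}$. We put $\tau:=p$ in the first case and $\tau:=\max\{p,q\}$ in the second. The space $A$ is $\dot A\cap L^p$ if $\kappa=1$ and $\dot A\cap L^\gamma$ if $\kappa=0$, with $\|u\|_A:=\kappa\|u\|_p+\|u\|_{\dot A}$. Here and below $0\cdot\infty=0$. For Lorentz spaces we use the quasi-norm
\[
\|u\|_{\gamma,a}:=\big\|\{2^m\mu(|u|>2^m)^{1/\gamma}\}_{m\in\mathbb Z}\big\|_{\ell^a}.
\]
Rearrangement estimates like the next one appear in \cite{MO,Martin}.

\begin{lem}\label{lorentz}
For every $u\in A$ we have $\|u\|_{\gamma,\tau}\leq C\|u\|_A$.
\end{lem}

\begin{proof}
Let $u^*(t)=\inf\{a\geq0:\mu(|u|>a)\leq t\}$, $t_k=\frac b32^{-(k+1)Q}$ and $\alpha_k=t_k^{1/\gamma}u^*(t_k)$. Then $\|u\|_{\gamma,\tau}$ is comparable to $\|\{\alpha_k\}\|_{\ell^\tau}$. Let $\{h_k\}$ be a scale gradient and let $\kappa2^{-k}\leq1$. If $0\leq a<u^*(t_k)$, there is $x$ with $|u(x)|>a$ and $h_k(x)\leq h_k^*(t_k)$. The ball $B(x,2^{-k})$ has measure at least $3t_{k-1}$, so it contains $y$ with $|u(y)|\leq u^*(t_{k-1})$ and $h_k(y)\leq h_k^*(t_k)$. Comparing $u(x)$ with $u(y)$ gives
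\[
\alpha_k\leq2^{-Q/\gamma}\alpha_{k-1}+Ct_k^{1/p}h_k^*(t_k).
\]
The sequence $t_k^{1/p}h_k^*(t_k)$ is bounded in $\ell^q$ by $\|\{h_k\}\|_{\ell^q(L^p)}$, and in $\ell^p$ by $C\|\sup_kh_k\|_p$. If $\kappa=0$, then $\{\alpha_k\}$ is bounded because $u\in L^\gamma$. If $\kappa=1$, then $\alpha_k\leq C2^{ks}\|u\|_p$ for $k<0$. In both cases the claim follows by iteration.
\end{proof}

\subsection{Limit spaces}
We fix a non-principal ultrafilter on $\mathbb N$. The symbol $\lim_n$ denotes the limit along it, and \texttt{almost all $n$} means all $n$ in some member of it. Countably many such limits are always ordinary limits along one subsequence. We use the following \texttt{diagonal principle}. If each statement $P_m(n)$ holds for almost all $n$, then there are $m(n)$ with $\lim_nm(n)=\infty$ such that $P_{m(n)}(n)$ holds for almost all $n$. Indeed, take the largest $m\leq n$ for which $P_1(n),\dots,P_m(n)$ hold.

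\begin{defi}
A \texttt{frame} is a sequence $\xi=\{(x_n,r_n)\}$ with $x_n\in X$, $r_n\in2^{\mathbb Z}$ and $\kappa r_n\leq1$. We put $\kappa_\xi:=\lim_n\kappa r_n$. Two frames are \texttt{orthogonal} if
\[
\lim_n\Big(\frac{r_n}{r_n'}+\frac{r_n'}{r_n}+\frac{d(x_n,x_n')}{r_n}\Big)=\infty .
\]
Otherwise they are \texttt{equivalent}; this is an equivalence relation.
\end{defi}

Fix a frame. Let $d_n=d/r_n$ and $\mu_n=\mu/r_n^Q$, and let $B_n$ denote balls of $d_n$. Then $\mu_n(B_n(x,r))\geq br^Q$ for $r\leq1$. Let $Z$ be the ultralimit of the pointed spaces $(X,d_n,x_n)$. Its points are the sequences $\{z_n\}$ with $\lim_nd_n(z_n,x_n)<\infty$, identified when their distance $\lim_nd_n(z_n,z_n')$ is zero. It is a complete metric space. We denote its metric by $d$ and the class of $\{x_n\}$ by $o$, and we write $z_n\to z$ if $\{z_n\}$ represents $z$. Put
\[
U:=\{z\in Z:\ \lim_n\mu_n(B_n(z_n,r))<\infty\text{ for some }r>0\}.
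\]
A sequence $f_n:X\to\R$ is \texttt{regular} if it is uniformly bounded and has a common modulus of continuity with respect to the metrics $d_n$. Its \texttt{limit} is the continuous function $f(z)=\lim_nf_n(z_n)$ on $Z$. It is a \texttt{test sequence} if moreover there is $L$ such that, for almost all $n$, the set $\{f_n\neq0\}$ lies in $B_n(x_n,L)$ and has $\mu_n$-measure at most $L$. For a test sequence, choosing almost maximal points shows that $\lim_n\sup|f_n|=\sup|f|$.

\begin{lem}\label{lift}
\begin{enumerate}[(i)]
\item Let $K\subseteq Z$ be compact and let $f:K\to\R$ have a concave modulus of continuity $\varpi$. There is a regular sequence with modulus $\varpi$, bounded by $\sup|f|$, whose limit equals $f$ on $K$.
\item The set $U$ is open and locally compact. Every $f\in C_c(U)$, extended by zero, is the limit of a test sequence, which is uniformly Lipschitz if $f$ is Lipschitz.
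\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\{z^i\}$ be dense in $K$ and $z^i_n\to z^i$. By the diagonal principle we may arrange that $f(z^j)\leq f(z^i)+\varpi(d_n(z_n^i,z_n^j))+1/m(n)$ for $i,j\leq m(n)$. Truncate the functions $\min_{i\leq m(n)}\big(f(z^i)+\varpi(d_n(\cdot,z_n^i))\big)$ at $\pm\sup|f|$.

(ii) Suppose $\lim_n\mu_n(B_n(z_n,3\rho))<\infty$. Then $B(z,3\rho)\subseteq U$. By the lower bound on $\mu_n$, the closed ball $\overline B(z,2\rho)$ is totally bounded, hence compact. Cover the support of $f$ by finitely many such balls $B(z^i,\rho_i)$. Then $\phi_n=\max_i\min\{1,(2-d_n(\cdot,z_n^i)/\rho_i)_+\}$ is a test sequence. Its limit has compact support $K$ and equals $1$ on the support of $f$. Multiply $\phi_n$ by the sequence given by (i) for $f|_K$.
\end{proof}

Ultralimits of measures with bounded mass on balls are constructed in \cite{PS}; see \cite{CS} for Sobolev maps on varying domains. Here the mass of a ball may tend to infinity, so we give a direct construction.

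\begin{prop}\label{measure}
There is a Borel measure $\nu$ on $Z$ with the following properties. It is a Radon measure on every $\sigma$-compact open subset of $U$, and it is infinite on every Borel set not contained in such a subset. Moreover:
\begin{enumerate}[(i)]
\item $\lim_n\int f_n\,d\mu_n=\int f\,d\nu$ for every test sequence;
\item $\nu(f>t)\leq\lim_n\mu_n(f_n>t)$ for every regular sequence and every $t\in\R$;
\item if $F_n\subseteq B_n(x_n,L)$ are measurable, then their \texttt{limit set} $F$, consisting of the limits of points $z_n\in F_n$, is closed and $\lim_n\mu_n(F_n)\leq\nu(F)$.
\end{enumerate}
\end{prop}

\begin{proof}
If a test sequence has a non-negative limit, its negative parts tend to zero uniformly. So by Lemma \ref{lift}, $f\mapsto\lim_n\int f_n\,d\mu_n$ is a well defined positive functional on $C_c(U)$. The Riesz theorem defines $\nu$ on the $\sigma$-compact open subsets of $U$, and we set $\nu=\infty$ on the remaining Borel sets.

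(i) We may assume $f_n\geq0$. For $t>0$, the functions $f_n$ are positive on balls of a fixed radius around sequences converging to points of $\{f\geq t\}$. So this closed set lies in $U$ and is totally bounded. Thus (i) holds for $(f_n-t)_+$, and we let $t\to0$.

(ii) If the right side is finite, then $\min\{1,m(f_n-t)_+,(m-d_n(\cdot,x_n))_+\}$ is a test sequence. Apply (i) and let $m\to\infty$.

(iii) The set $F$ is the zero set of the limit of $\min\{1,\operatorname{dist}_n(\cdot,F_n)\}$, so it is closed. Assume $\nu(F)<\infty$ and let $\varepsilon\in(0,1)$. Choose a $\sigma$-compact open set $O$ with $F\subseteq O\subseteq U$ and $\nu(O)\leq\nu(F)+\varepsilon$. Choose $0\leq\phi^m\in C_c(O)$ increasing to $\chi_O$. They are limits of test sequences $\phi_n^m\geq0$, which we may take non-decreasing in $m$. We claim that for some $m$ we have $\phi_n^m>1-\varepsilon$ on $F_n$ for almost all $n$. Otherwise the diagonal principle gives $z_n\in F_n$ with $\phi_n^{m(n)}(z_n)\leq1-\varepsilon$. Their limit $z\in F$ would satisfy $\phi^m(z)\leq1-\varepsilon$ for all $m$, which is impossible. Hence $(1-\varepsilon)\lim_n\mu_n(F_n)\leq\nu(O)$.
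\end{proof}

We call $(Z,d,\nu)$ the \texttt{limit space} of the frame. Note that $C_c(U)$ is dense in $L^a(Z,\nu)$ for $0<a<\infty$. If $\mu$ is doubling and $\mu(B(x_n,r_n))\leq Cr_n^Q$, then $U=Z$, and $Z$ is the usual pointed measured Gromov-Hausdorff limit. In general, integrable functions vanish on $Z\setminus U$, which therefore acts as a Dirichlet boundary.

\begin{ex}
Let $X\subseteq\R^2$ be a square with a segment attached at a corner, with area on the square and length on the segment, and let $Q=2$. Blowing up at the corner gives a quadrant with a ray attached. Every non-empty subset of the ray has infinite measure.
\end{ex}

\subsection{Convergence of functions}
We keep a frame fixed. Let $v_n:X\to\R$ and $w:Z\to\R$ be measurable.

\begin{defi}
We say that $v_n\to w$ \texttt{in measure} if for every $\eta>0$ there is a regular sequence with
\[
\lim_n\mu_n(|v_n-f_n|>\eta)\leq\eta,\qquad\nu(|w-f|>\eta)\leq\eta .
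\]
We say that $v_n\to w$ \texttt{strongly in $L^a$} if for every $\eta>0$ there is a test sequence with $\lim_n\|v_n-f_n\|_{L^a(\mu_n)}\leq\eta$ and $\|w-f\|_{L^a(\nu)}\leq\eta$. A sequence $\{W_n\}\subseteq L^\gamma(X,\mu)$ is a \texttt{bubble with profile $w$} if $r_n^{Q/\gamma}W_n\to w$ strongly in $L^\gamma$.
\end{defi}

By Proposition \ref{measure} (i), passing from $f$ to a test sequence is a linear isometry from $C_c(U)\subseteq L^\gamma(\nu)$ into the ultrapower of $L^\gamma(X,\mu)$, which is complete. Hence every $w\in L^\gamma(\nu)$ is the profile of a bubble. This bubble is unique up to a sequence tending to zero in $L^\gamma$, depends linearly on $w$, and satisfies $\lim_n\|W_n\|_\gamma=\|w\|_\gamma$.

\begin{lem}\label{calculus}
Let $v_n\to w$ in measure.
\begin{enumerate}[(i)]
\item If $\{f_n\}$ is regular, then $v_n+f_n\to w+f$ and $f_nv_n\to fw$ in measure. If $\Psi_n:X\times\R\to\R$ are uniformly bounded and have a common modulus of continuity with respect to $d_n+|\cdot|$, with limit $\Psi$ on $Z\times\R$, then $\Psi_n(\cdot,v_n)\to\Psi(\cdot,w)$ in measure.
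\item For $t\geq0$ we have $\nu(|w|>t)\leq\lim_n\mu_n(|v_n|>t)$. Hence $\|w\|_a\leq\lim_n\|v_n\|_{L^a(\mu_n)}$ for $0<a<\infty$.
\item Let $\{\phi_n\}$ be a test sequence. If $\Psi:\R\to\R$ is bounded and uniformly continuous, then $\phi_n\Psi(v_n)\to\phi\Psi(w)$ strongly in every $L^a$, $a<\infty$. If $\|v_n\|_{L^\gamma(\mu_n)}$ is bounded, $\Psi$ is continuous and $\Psi(t)=o(|t|^\gamma)$ at infinity, then $\lim_n\int\phi_n\Psi(v_n)\,d\mu_n=\int\phi\Psi(w)\,d\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) and the first part of (iii), apply the same operation to the approximating regular sequences. The second part of (iii) follows by truncating $\Psi$. For (ii), Proposition \ref{measure} (ii) gives
\[
\nu(|w|>t+2\eta)\leq\eta+\lim_n\mu_n(|f_n|>t+\eta)\leq2\eta+\lim_n\mu_n(|v_n|>t),
\]
and we let $\eta\to0$. The bound on norms follows from finite lower Riemann sums in the layer cake formula.
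\end{proof}

\begin{lem}\label{rellich}
Suppose that $v_n$ has a scale gradient $\{h_{n,k}\}_k$ with respect to $d_n$, and that $\|v_n\|_{L^\gamma(\mu_n)}$ and $\|h_{n,k}\|_{L^p(\mu_n)}$ are bounded uniformly in $n$ and $k$. Then $v_n$ converges in measure.
\end{lem}

\begin{proof}
Let $\eta>0$. Choose $H$ so that, for all $n$ and $k$, the complement of $F_n=\{|v_n|\leq H,\ h_{n,k}\leq H\}$ has $\mu_n$-measure at most $\eta$. Then fix $k$ with $2^{1-ks}H\leq\eta$. For $x,y\in F_n$ we have $|v_n(x)-v_n(y)|\leq\eta+2^{k+1}Hd_n(x,y)$. So the regular sequence
\[
f_n^\eta(x):=\min\Big\{H,\ \inf_{y\in F_n}\big(v_n(y)+2^{k+1}Hd_n(x,y)\big)\Big\}
\]
satisfies $|v_n-f_n^\eta|\leq\eta$ on $F_n$. By Proposition \ref{measure} (ii), $\nu(|f^\eta-f^{\eta'}|>\eta+\eta')\leq\eta+\eta'$. Thus $f^\eta$ converges in $\nu$-measure as $\eta\to0$, and its limit is the required function.
\end{proof}

The next lemma replaces weak compactness of gradients, and works for all $p>0$.

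\begin{lem}\label{envelope}
Let $v_n\to w$ in measure and let $G_n:X\to[0,\infty]$ be measurable. Define their \texttt{envelope} by
\[
G(z):=\inf\big\{\lim_nG_n(y_n):\ y_n\to z,\ \lim_nv_n(y_n)=w(z)\big\},\qquad\inf\emptyset=\infty .
\]
Then $G$ is measurable, and for all $t,L>0$
\[
\nu\big(\{G>t\}\cap B(o,L)\big)\leq\lim_n\mu_n\big(\{G_n>t\}\cap B_n(x_n,L)\big).
\]
\end{lem}

\begin{proof}
Let $\Psi_n^t(y,a)$ be the minimum of $1$ and the distance, in $d_n+|\cdot|$, from $(y,a)$ to the graph of $v_n$ over $\{G_n\leq t\}$. If $\Psi^t(z,w(z))=0$, then $G(z)\leq t$. If $G(z)<t$, then $\Psi^t(z,w(z))=0$. This gives measurability. Since $\Psi_n^t(\cdot,v_n)$ vanishes on $\{G_n\leq t\}$, the inequality follows from Lemma \ref{calculus} (i) and (ii) applied to $(L-d_n(\cdot,x_n))_+\Psi_n^t(\cdot,v_n)$.
\end{proof}

\section{Main Results}

\subsection{Profile decomposition}
For a frame $\xi^j=\{(x_n^j,r_n^j)\}$ we denote the limit space by $Z_j$. Given $\{u_n\}$, we put $v_n^j:=(r_n^j)^{Q/\gamma}u_n$. The following theorem is the central result of the paper.

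\begin{tw}\label{main}
Let $(X,d,\mu)$ satisfy \eqref{lower}. Let $\{u_n\}$ be bounded in $A$, where $\dot A=\dot M^s_{p,q}$, or $\dot A=\dot N^s_{p,q}$ with $q<\gamma$. Then there are at most countably many pairwise orthogonal frames $\xi^j$, and non-zero functions $w_j\in L^\gamma(Z_j)$, such that $v_n^j\to w_j$ in measure and the following hold.
\begin{enumerate}[(i)]
\item If $\{W_n^j\}_n$ is a bubble in the frame $\xi^j$ with profile $w_j$, then
\[
\lim_{J\to\infty}\ \lim_n\Big\|u_n-\sum_{j\leq J}W_n^j\Big\|_{L^\gamma(X,\mu)}=0 .
\]
\item $\displaystyle\sum_j\|w_j\|_{L^\gamma(Z_j)}^\gamma=\lim_n\|u_n\|_{L^\gamma(X,\mu)}^\gamma$.
\item $\displaystyle\big\|\{\|w_j\|_{\dot A(Z_j)}\}_j\big\|_{\ell^\tau}\leq C\lim_n\|u_n\|_{\dot A(X)}$, with $C=1$ for $\dot M^{s,p}$.
\end{enumerate}
The same is true for $\dot N^s_{p,q}$ with $\gamma\leq q\leq\infty$ if, in addition, $\|u_n\|_{\gamma,a}$ is bounded for some $a<\gamma$.
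\end{tw}

\begin{remark}
Any $\gamma>p$ can be reached by a suitable choice of $Q$. For $s\leq1$, the embedding $M^{s,p}\hookrightarrow L^\gamma$ implies \eqref{lower} with $\kappa=1$; see \cite{AGH} and \cite[Theorem 4.13]{AYY}. So the theorem covers every embedding of such a space into $L^\gamma$ with $\gamma>p$, critical or not. The last assertion covers energies with a Poincar\'e inequality and the truncation property, as in Subsection \ref{secBN}.
\end{remark}

The proof needs two lemmas. The first shows that almost all of the mass of a function lies in a bounded number of balls, at the heights dictated by their radii. As in \cite{Solimini}, the gain comes from the Lorentz scale.

\begin{lem}\label{cover}
Let $a<\gamma$ and $\varepsilon>0$. There is $L$, depending only on $a$, $\varepsilon$ and the data, with the following property. Suppose $\|u\|_{\gamma,a}\leq1$, $\kappa\|u\|_p\leq1$, and $u$ has a scale gradient with $\sup_k\|h_k\|_p\leq1$. Then there are at most $L$ balls $B(y_i,\rho_i)$, with $\rho_i\in2^{\mathbb Z}$, $\kappa\rho_i\leq1$ and $\mu(B(y_i,2\rho_i))\leq L\rho_i^Q$, such that
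\[
\int_{X\setminus\bigcup_iT_i}|u|^\gamma\,d\mu\leq\varepsilon,\qquad\text{where }T_i:=\{x\in B(y_i,\rho_i):L^{-1}\leq\rho_i^{Q/\gamma}|u(x)|\leq L\}.
\]
\end{lem}

\begin{proof}
Let $\beta_m=2^m\mu(|u|>2^m)^{1/\gamma}\leq1$ and $\Sigma_m=\{2^m<|u|\leq2^{m+1}\}$. The sets $\Sigma_m$ with $\beta_m\leq\delta$ contribute at most $2^\gamma\delta^{\gamma-a}$ to $\int|u|^\gamma$. Fix $\delta$ so that this is at most $\varepsilon/2$. There are at most $\delta^{-a}$ other indices $m$. Fix one, and define $R$ by $2^m=R^{-Q/\gamma}$. If $\kappa=1$, then
\[
\delta^\gamma R^Q<\mu(|u|>2^m)\leq2^{-mp}=R^{Q-sp},
\]
so $R$ is bounded in terms of $\delta$. Let $\eta\in(0,1)$ be small, and choose $\rho=2^{-k-1}\in(\eta R/2,\eta R]$. For $\eta$ small in terms of $\delta$ we have $\kappa\rho\leq1$.

Let $Y=\{2^{-ks}h_k>2^{m-2}\}$. By Chebyshev's inequality $\mu(Y)\leq C\eta^{sp}R^Q$, so $\int_{\Sigma_m\cap Y}|u|^\gamma\leq C\eta^{sp}$. We fix $\eta$ so that this is at most $\varepsilon\delta^a/2$. If $x\in\Sigma_m\setminus Y$, then
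\[
B(x,2\rho)\subseteq Y\cup\{|u|>2^{m-1}\},
\]
and the set on the right has measure at most $CR^Q\leq C\eta^{-Q}\rho^Q$. By \eqref{lower}, a maximal $\rho$-separated subset of $\Sigma_m\setminus Y$ has at most $C\eta^{-Q}$ points. The balls of radius $\rho$ around them cover $\Sigma_m\setminus Y$, and $(\eta/2)^{Q/\gamma}\leq\rho^{Q/\gamma}|u|\leq2$ on $\Sigma_m$. Collecting these balls over all such $m$ proves the lemma.
\end{proof}

For $c,L>0$, consider the \texttt{windows} of a frame,
\[
\{(x,t)\in X\times\R:\ x\in B(x_n,Lr_n),\ L^{-1}\leq r_n^c|t|\leq L\}.
\]
By the definition of orthogonality, the windows of two orthogonal frames are disjoint for almost all $n$.

\begin{lem}\label{decouple}
Let the frames $\xi^j$ be pairwise orthogonal and let $v_n^j\to w_j$ in measure. Let $G_n:X\to[0,\infty]$ be measurable, and let $G^j$ be the envelope of $(r_n^j)^{Q/p}G_n$ in the frame $\xi^j$. Then
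\[
\sum_j\|G^j\|_{L^p(Z_j)}^p\leq\lim_n\|G_n\|_{L^p(X,\mu)}^p .
\]
\end{lem}

\begin{proof}
The number $\|G^j\|_p^p$ is the supremum of the sums
\[
\sum_{i=1}^m(t_i^p-t_{i-1}^p)\,\nu_j\big(\{G^j>t_i\}\cap B(o,L)\big),\qquad L^{-1}\leq t_0<\dots<t_m\leq L .
\]
Give $X\times(0,\infty)$ the measure $d\mu\otimes pt^{p-1}dt$. By Lemma \ref{envelope} and scaling, such a sum is at most the limit of the measure of the part of the subgraph of $G_n$ that lies in the window of $\xi^j$ with $c=Q/p$. Finitely many of these windows are disjoint for almost all $n$, and the whole subgraph has measure $\|G_n\|_p^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lorentz}, in all cases $\|u_n\|_{\gamma,a}$ is bounded for some $a<\gamma$. Choose scale gradients $\{h_{n,k}\}_k$ of $u_n$ with quasi-norm at most $C\|u_n\|_{\dot A}+1/n$. After multiplying by a constant, Lemma \ref{cover} applies to each $u_n$. For each $\varepsilon=1/m$ the number of balls is the same for almost all $n$, so we get finitely many frames. From this countable collection select one frame $\xi^j$ in each equivalence class.

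Write $r_n^j=2^{-k_n^j}$. The functions $(r_n^j)^{Q/p}h_{n,k+k_n^j}$, $k\in\mathbb Z$, form a scale gradient of $v_n^j$ in the rescaled metric. Their rescaled $L^p$ norms equal $\|h_{n,k+k^j_n}\|_p$, and the rescaled $L^\gamma$ norm of $v_n^j$ equals $\|u_n\|_\gamma$. By Lemmas \ref{rellich} and \ref{calculus} (ii), $v_n^j$ converges in measure to some $w_j\in L^\gamma(Z_j)$.

\emph{Proof of (i) and (ii).} Fix $\varepsilon=1/m$, with the corresponding sets $T_{n,i}$ and balls $B(y_{n,i},\rho_{n,i})$. Let $J$ be so large that each of their frames is equivalent to some $\xi^j$ with $j\leq J$. If the $i$-th frame is equivalent to $\xi^j$, then $\min\{1,(2-d(\cdot,y_{n,i})/\rho_{n,i})_+\}$ is a test sequence for $\xi^j$, by the bound on the measure of the doubled ball.

Hence, given $\delta>0$, we can choose test sequences $0\leq\phi_n^j\leq1$ and a continuous $\psi:\R\to[0,1]$, compactly supported in $\R\setminus\{0\}$, with two properties. First, $\theta_n^j:=\phi_n^j\psi(v_n^j)$ equals $1$ on every $T_{n,i}$ whose frame is equivalent to $\xi^j$. Second, $\|w_j-\phi^j\psi(w_j)w_j\|_\gamma<\delta$ for $j\leq J$.

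Since the windows with $c=Q/\gamma$ are disjoint, the sets $\{\theta_n^j\neq0\}$, $j\leq J$, are disjoint for almost all $n$. Therefore
\[
\Big\|u_n-\sum_{j\leq J}\theta_n^ju_n\Big\|_\gamma^\gamma\leq\varepsilon,\qquad0\leq\|u_n\|_\gamma^\gamma-\sum_{j\leq J}\|\theta_n^ju_n\|_\gamma^\gamma\leq\varepsilon .
\]
By Lemma \ref{calculus} (iii), $\theta_n^ju_n$ is a bubble with profile $\phi^j\psi(w_j)w_j$. So $\lim_n\|W_n^j-\theta_n^ju_n\|_\gamma<\delta$. Letting $\delta\to0$, then $J\to\infty$ and then $\varepsilon\to0$, we obtain (i) and (ii). The frames with $w_j=0$ can now be discarded.

\emph{Proof of (iii).} The pointwise inequalities that define gradients pass to envelopes. Indeed, given distinct $z,z'\in Z_j$, apply them at points $y_n\to z$ and $y_n'\to z'$ as in Lemma \ref{envelope}, and take infima. So for $\dot M^{s,p}$, Lemma \ref{decouple} applied to almost optimal scalar gradients gives (iii) with $C=1$.

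In general, the envelopes $h_k^j$ of $(r_n^j)^{Q/p}h_{n,k+k_n^j}$ form a scale gradient of $w_j$. For $\dot M^s_{p,q}$ take $G_n=\|\{h_{n,k}\}_k\|_{\ell^q}$. Then $\|\{h_k^j\}_k\|_{\ell^q}\leq G^j$ pointwise, and Lemma \ref{decouple} applies again.

For $\dot N^s_{p,q}$, let $\mathbf m=\{m_n\}$ range over integer sequences, identified when they agree for almost all $n$. Put $a_{j,\mathbf m}=\|h_k^j\|_p$ if $\mathbf m=\{k+k_n^j\}_n$ for some $k\in\mathbb Z$, and $a_{j,\mathbf m}=0$ otherwise. Lemma \ref{decouple} gives $\|\{a_{j,\mathbf m}\}_j\|_{\ell^p}\leq\lim_n\|h_{n,m_n}\|_p$. Distinct classes take distinct values for almost all $n$. As $\tau\geq q$ and $\tau\geq p$, Minkowski's inequality yields
\[
\big\|\,\|a_{j,\mathbf m}\|_{\ell^q_{\mathbf m}}\big\|_{\ell^\tau_j}\leq\big\|\,\|a_{j,\mathbf m}\|_{\ell^p_j}\big\|_{\ell^q_{\mathbf m}}\leq\lim_n\|\{h_{n,k}\}_k\|_{\ell^q(L^p)},
\]
which is (iii).
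\end{proof}

The restriction $q<\gamma$ cannot be dropped, even on $\R^D$.

\begin{ex}
Let $Q=D$, $s<1$, $p\geq1$ and $0\neq\phi\in C_c^\infty(B(0,1))$. The functions
\[
u_n(x)=n^{-1/\gamma}\sum_{k=1}^n2^{kD/\gamma}\phi\big(2^k(x-4ke_1)\big)
\]
are bounded in $N^s_{p,\gamma}(\R^D)=B^s_{p,\gamma}(\R^D)$ and have constant $L^\gamma$ norm. But $\|u_n\|_{\gamma,\infty}\to0$, so all profiles vanish by Lemma \ref{calculus} (ii).
\end{ex}

\subsection{Sharp constants and extremal functions}
In this subsection $[u]$ denotes one of the following two quantities.
\begin{enumerate}
\item[(H)] $[u]=\|u\|_{\dot M^{s,p}}$, where $s\leq1$. Nothing beyond \eqref{lower} is assumed.
\item[(G)] $[u]=\|\nabla^su\|_p$, where $\nabla^su(x)^p=\int|u(x)-u(y)|^pd(x,y)^{-Q-sp}\,d\mu(y)$. Here $s<1$, $p\geq1$, and we also assume $\mu(B(x,r))\leq Cr^Q$ for all $x$ and $r$.
\end{enumerate}
We put $E(u):=\kappa\|u\|_p^p+[u]^p$ on $X$, and $E_Z(w):=\kappa_\xi^{sp}\|w\|_p^p+[w]^p$ on the limit space $Z$ of a frame $\xi$. In case (G), averaging $|u(x)-u(y)|\leq|u(x)-u(z)|+|u(z)-u(y)|$ over $z\in B(x,d(x,y))$ shows that $C(\nabla^su+\kappa|u|)$ is a scalar gradient of $u$. So in both cases $E$ controls the quasi-norm of $A$ for $\dot A=\dot M^{s,p}$.

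\begin{tw}\label{gamma}
In cases \textup{(H)} and \textup{(G)} the following hold.
\begin{enumerate}[(i)]
\item If the frames $\xi^j$ are pairwise orthogonal and $v_n^j\to w_j$ in measure, then $\sum_jE_{Z_j}(w_j)\leq\lim_nE(u_n)$.
\item For every frame and every $w\in L^\gamma(Z)$ with $E_Z(w)<\infty$, there is a bubble with profile $w$ such that $\lim_nE(W_n)=E_Z(w)$.
\end{enumerate}
\end{tw}

\begin{proof}
(i) For the first term of the energy apply Lemma \ref{decouple} to $G_n=\kappa|u_n|$. Case (H) of the second term was done above. In case (G) take $G_n=\nabla^su_n$; it suffices to show $\nabla^sw_j\leq G^j$. Dropping $j$, let $y_n\to z$ and $\lim_nv_n(y_n)=w(z)$. Apply Lemma \ref{calculus} (i) and (ii) to $(v_n-v_n(y_n))(\delta+d_n(\cdot,y_n))^{-s-Q/p}$ and let $\delta\to0$. This gives $\nabla^sw(z)\leq\lim_nr_n^{Q/p}G_n(y_n)$, as required.

(ii) By (i) and the diagonal principle, it is enough to find a test sequence $\{f_n\}$ with two properties. Its limit $f$ should be arbitrarily close to $w$ in $L^\gamma$, and also in $L^p$ if $w\in L^p$. And $\lim_n[f_n]$, computed with $d_n$ and $\mu_n$, should exceed $[w]$ by arbitrarily little. The truncations $\operatorname{sgn}(w)\min\{(|w|-1/H)_+,H\}$ do not increase $[w]$. So we may assume that $|w|\leq H$ and $\nu(w\neq0)<\infty$.

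\emph{Case \textup{(H)}.} Let $\varrho=d^s$ and $\varrho_n=d_n^s$; these are metrics. Let $g$ be an almost optimal gradient of $w$. For small $t>0$, the function $g\chi_{\{g>t\}}+2t\chi_{\{w\neq0\}}$ is also an almost optimal gradient. So we may assume that $w$ and $g$ vanish outside a set $\Sigma$ of finite measure.

Let $\varepsilon>0$. Choose $L\geq1$ with $L^p\nu(g>L)<\varepsilon$, and let $\eta\in(0,1)$. By inner regularity there are finitely many disjoint compact sets $K_i\subseteq\Sigma\cap\{g\leq L\}$ and numbers $c_i\leq2L$ such that
\[
g<c_i\leq g+\eta\ \text{ on }K_i,\qquad L^p\nu(\Sigma\setminus K)<2\varepsilon,\qquad\text{where }K=\bigcup_iK_i .
\]
By Lemma \ref{lift} (i) there are functions $f_n^i$, bounded by $H$ and $2c_i$-Lipschitz for $\varrho_n$, whose limit equals $w$ on $K_i$.

Next we approximate the sets $K_i$. Take $\phi^i\in C_c(U)$ with $\phi^i\leq1$ and $\{\phi^i=1\}=K_i$, and a test sequence $\phi^i_n$ with this limit. Put $K_{n,i}=\{\phi_n^i>1-1/m(n)\}$. By Proposition \ref{measure} (ii) and the diagonal principle we can choose $m(n)$ so that $\lim_nm(n)=\infty$ and $\lim_n\mu_n(K_{n,i})\geq\nu(K_i)$. The limit set of $K_{n,i}$ lies in $K_i$. By Proposition \ref{measure} (iii) it has full measure in $K_i$, and $\lim_n\mu_n(K_{n,i})=\nu(K_i)$. For almost all $n$ the sets $K_{n,i}$ are disjoint.

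Let $F_n$ be the union, over all $i$, of $K_{n,i}$ and of the open set
\[
\{y\in X:\ c_i\varrho_n(x,y)<|f_n^i(x)|\text{ for some }x\in K_{n,i}\}.
\]
The sets $F_n$ stay at bounded $d_n$-distance from $x_n$. We claim that their limit set lies in $\Sigma$. Indeed, a limit point $y\notin\Sigma$ would satisfy $c_i\varrho(x,y)\leq|w(x)|$ for some $i$ and $x\in K_i$. But $w(y)=g(y)=0$, so $|w(x)|\leq\varrho(x,y)g(x)<c_i\varrho(x,y)$. The claim and Proposition \ref{measure} (iii) show that $Y_n:=F_n\setminus\bigcup_iK_{n,i}$ satisfies $\lim_n\mu_n(Y_n)\leq\nu(\Sigma\setminus K)$.

Put $f_n=f_n^i$ and $g_n=c_i$ on $K_{n,i}$, and $f_n=g_n=0$ outside $F_n$. For almost all $n$,
\begin{equation}\label{pair}
|f_n(x)-f_n(y)|\leq\varrho_n(x,y)(g_n(x)+g_n(y))\qquad\text{for }x,y\in X\setminus Y_n .
\end{equation}
If both points lie in one $K_{n,i}$, or one lies outside $F_n$, this holds by construction. Suppose it failed for almost all $n$ at points of $K_{n,i}$ and $K_{n,j}$ with $i\neq j$. The limits $x\in K_i$ and $y\in K_j$ would be distinct and satisfy $|w(x)-w(y)|\geq(c_i+c_j)\varrho(x,y)$. This is impossible, since $g(x)<c_i$ and $g(y)<c_j$.

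By \eqref{pair}, $f_n$ is $4L$-Lipschitz for $\varrho_n$. Extend it to $X$ by McShane's theorem, keeping the bound $H$, and put $g_n=4L$ on $Y_n$. Then $\{f_n\}$ is a test sequence, $g_n$ is a scalar gradient of $f_n$, and
\[
\lim_n\int g_n^p\,d\mu_n\leq\int_\Sigma(g+\eta)^p\,d\nu+2\cdot4^p\varepsilon .
\]
The limit $f$ equals $w$ almost everywhere on $K$ and vanishes outside $\Sigma$. So $|f-w|\leq2H\chi_{\Sigma\setminus K}$ almost everywhere, and $\nu(\Sigma\setminus K)<2\varepsilon$. This proves case (H).

\emph{Case \textup{(G)}.} Here $U=Z$ and $Z$ is proper. By Proposition \ref{measure}, $\nu(B(z,r))\leq Cr^Q$ for all $r$, and the reverse bound holds for $r\leq1$. For $t<1$ let $w_t(x)$ be the mean of $w$ with weight $(1-d(x,\cdot)/t)_+$, and let
\[
\omega_t(x)^p=t^{-Q}\int_{B(x,2t)}|w-w(x)|^p\,d\nu .
\]
Then $|w-w_t|\leq C\omega_t$, and $|w_t(x)-w_t(x')|\leq Ct^{-1}d(x,x')\omega_t(x)$ for $d(x,x')<t$. Also $\|\omega_t\|_p^p\leq Ct^{sp}e_t$, where $e_t\to0$ is the part of the double integral $[w]^p$ over $\{d<2t\}$. Splitting the integral at distance $t$ gives $[w-w_t]^p\leq Ce_t$. The function $w_t$ is bounded, Lipschitz and in $L^p$, so it vanishes at infinity. After one more truncation we may assume that $w$ is Lipschitz with compact support.

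Let $\{f_n\}$ be a uniformly Lipschitz test sequence with limit $w$. Pairs at distance below $2\delta$ or above $1/\delta$ contribute $O(\delta^{(1-s)p}+\delta^{sp})$ to $[f_n]^p$, uniformly in $n$. The remaining part, with a continuous cut-off in the distance, converges by Proposition \ref{measure} (i) applied in each variable. Hence $\lim_n[f_n]=[w]$.
\end{proof}

We can now prove the existence of extremals. Define the sharp constants
\[
\cS(X):=\inf\{E(u):\|u\|_\gamma=1\},\qquad\cS(Z):=\inf\{E_Z(w):\|w\|_\gamma=1\}.
\]
By Lemma \ref{lorentz}, $\cS(X)>0$. Lipschitz functions with bounded support show that $\cS(X)<\infty$.

\begin{tw}\label{extremal}
In cases \textup{(H)} and \textup{(G)} we have $\cS(X)\leq\cS(Z)$ for every limit space $Z$. Every minimizing sequence for $\cS(X)$ is a single bubble in a suitable frame, and its profile $w$ satisfies
\[
\|w\|_\gamma=1,\qquad E_Z(w)=\cS(Z)=\cS(X).
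\]
\end{tw}

\begin{proof}
Testing $\cS(X)$ with the bubbles from Theorem \ref{gamma} (ii) gives the first assertion. Apply Theorem \ref{main} to a minimizing sequence. Then $\sum_j\|w_j\|_\gamma^\gamma=1$, and by Theorem \ref{gamma} (i)
\[
\cS(X)\geq\sum_jE_{Z_j}(w_j)\geq\cS(X)\sum_j\|w_j\|_\gamma^p .
\]
Since $p<\gamma$, there is exactly one profile, and equality holds throughout.
\end{proof}

One cannot always take $Z=X$: for $X=\R^D$, $Q=D$ and $\kappa=1$, a dilation lowers the energy of any candidate. If $X$ has enough symmetries, however, the limit spaces are copies of $X$. This is the case for Carnot groups and local fields.

\begin{corollary}
Let $\kappa=0$ and let $X$ be proper. Suppose that measure-preserving isometries act transitively on $X$, and that some bijection of $X$ multiplies $d$ by $t>1$ and $\mu$ by $t^Q$. Then $\cS(X)$ is attained on $X$, in both cases \textup{(H)} and \textup{(G)}.
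\end{corollary}

\begin{proof}
Each $(X,d_n,\mu_n,x_n)$ is isomorphic to $(X,d/\rho_n,\mu/\rho_n^Q,x_0)$ with $x_0$ fixed and $\rho_n\in[1,t]$. So every limit space is a rescaled copy of $X$, and the Sobolev quotient is scale invariant.
\end{proof}

\subsection{The Brezis-Nirenberg problem on self-similar spaces}\label{secBN}
From now on $p=2$, $\kappa=1$ and $X$ is complete. Let $(\cE,\cF)$ be a strongly local regular Dirichlet form on $L^2(X,\mu)$, with energy measure $\Gamma$ and generator $\Delta$ (see \cite{FOT}). Functions in $\cF$ are taken quasi-continuous. In addition to \eqref{lower}, we assume the following for all $x\in X$, all small $r$ and all $u\in\cF$.
\begin{enumerate}
\item[(V)] $\mu(B(x,r))\leq Cr^Q$.
\item[(PI)] $\inf_{c\in\R}\int_{B(x,r)}|u-c|^2\,d\mu\leq Cr^{2s}\,\Gamma(u)(B(x,Cr))$.
\item[(CS)] For each $\theta>0$ there is $\eta\in\cF$, independent of $u$, with $\chi_{B(x,r)}\leq\eta\leq\chi_{B(x,2r)}$ and
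\[
\int u^2\,d\Gamma(\eta)\leq\theta\,\Gamma(u)(\mathcal A)+C_\theta r^{-2s}\int_{\mathcal A}u^2\,d\mu,\qquad\mathcal A=B(x,4r)\setminus B(x,r/2).
\]
\end{enumerate}
On an Ahlfors $Q$-regular space, (PI) and (CS) follow from two-sided sub-Gaussian heat kernel estimates with walk dimension $2s$; see \cite{BBK,AB,KM}. (Averaging the cut-offs of many thin annuli makes $\theta$ small.) The \texttt{spectral dimension} is $d_S:=Q/s>2$, and $\gamma=2d_S/(d_S-2)$.

For an open set $\Omega$, let $\cF(\Omega)$ be the closure of $\cF\cap C_c(\Omega)$ in $\cF$, and put
\[
\cS_\lambda(\Omega):=\inf\{\cE(u)-\lambda\|u\|_2^2:\ u\in\cF(\Omega),\ \|u\|_\gamma=1\}.
\]
Let $\lambda_1$ be the bottom of the Dirichlet spectrum of $-\Delta$ in $\Omega$. If $\lambda<\lambda_1$ and $u$ is a minimizer, then a multiple of $|u|$ is a non-trivial weak solution of
\begin{equation}\label{pde}
-\Delta u=\lambda u+u^{\gamma-1},\qquad0\leq u\in\cF(\Omega).
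\end{equation}
We call such a solution a \texttt{ground state}.

\begin{defi}
A non-empty bounded open set $\Omega$ with $\lambda_1>0$ is \texttt{self-similar} if the following hold.
\begin{enumerate}
\item[(S1)] There is $c>0$ such that for all $x\in X$, $r\leq c$ and $u\in\cF\cap C_c(\Omega\cap B(x,r))$, there are $t\geq c/r$ and $\tilde u\in\cF(\Omega)$ with $\cE(\tilde u)=t^{Q-2s}\cE(u)$ and $\|\tilde u\|_a^a=t^Q\|u\|_a^a$ for $a=2,\gamma$.
\item[(S2)] $\cS_0(\Omega')=\cS_0(\Omega)$ for some open $\Omega'\supseteq\overline\Omega$.
\end{enumerate}
\end{defi}

Thus functions with small support can be magnified inside $\Omega$, and functions on $\Omega'$ can be matched inside $\Omega$. Every non-empty bounded open subset of $\R^D$ is self-similar. Fractal examples are given at the end.

\begin{tw}\label{BN}
Let $\Omega$ be self-similar. There is $\lambda^*\in[0,\lambda_1)$ such that \eqref{pde} has a ground state for $\lambda^*<\lambda<\lambda_1$ and has none for $0\leq\lambda<\lambda^*$. Moreover,
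\[
\lambda^*=0\quad\text{if and only if}\quad d_S\geq4 .
\]
\end{tw}

\begin{proof}
\emph{Step 1: Theorem \ref{main} applies.} For $u\in\cF$ put
\[
h_k(x)=C2^{ks}\Big(\fint_{B(x,2^{1-k})}|u-u(x)|^2\,d\mu\Big)^{1/2}
\]
when $k$ is large, and $h_k=2^{ks}|u|$ otherwise. This is a scale gradient. By (PI) on a covering with bounded overlap, $\|h_k\|_2^2\leq C\cE_1(u)$, where $\cE_1(u)=\cE(u)+\|u\|_2^2$. So $\cF\hookrightarrow N^s_{2,\infty}$, and Lemma \ref{lorentz} gives $\|u\|_{\gamma,\infty}^2\leq C\cE_1(u)$. Apply this to Maz'ya's truncations $\min\{(|u|-2^m)_+,2^m\}$, whose $\cE_1$-energies sum to at most $\cE_1(u)$. We get $\|u\|_{\gamma,2}^2\leq C\cE_1(u)$. Hence Theorem \ref{main} applies to bounded sequences in $\cF$. By (PI) and the total boundedness of $\Omega$, the embedding $\cF(\Omega)\hookrightarrow L^2$ is compact.

\emph{Step 2: the threshold.} This step follows \cite{BN}. Write $\cS_\lambda=\cS_\lambda(\Omega)$ and $S=\cS_0$. The function $\lambda\mapsto\cS_\lambda$ is continuous and non-increasing, positive for $\lambda<\lambda_1$, and zero at $\lambda_1$. Let $\lambda^*$ be the largest $\lambda$ with $\cS_\lambda=S$. A minimizer for some $0\leq\lambda<\lambda^*$ would give $\cS_{\lambda^*}<S$, so there is none.

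Let $\lambda^*<\lambda<\lambda_1$. Take a minimizing sequence that converges to $u$ weakly, in $L^2$ and almost everywhere. Then
\[
\cS_\lambda+o(1)=\cE(u)-\lambda\|u\|_2^2+\cE(u_n-u)\geq\cS_\lambda\|u\|_\gamma^2+S\|u_n-u\|_\gamma^2 .
\]
By the Brezis-Lieb lemma \cite{BL83}, $\|u\|_\gamma^2+\|u_n-u\|_\gamma^2\geq1+o(1)$. Since $S>\cS_\lambda$, we get $u_n\to u$ in $L^\gamma$, and $u$ is a minimizer.

For the remaining steps we record one inequality. Let $0\leq u\in\cF(\Omega)$ with $\|u\|_\gamma=1$, and let $\delta(u)=\cE(u)-S$. By H\"older's inequality and (S2), the quadratic form $\cE(\phi)-S\int u^{\gamma-2}\phi^2$ is non-negative on $\cF(\Omega')$. The Cauchy-Schwarz inequality for this form gives
\begin{equation}\label{PS}
\Big|\cE(u,\phi)-S\int u^{\gamma-1}\phi\,d\mu\Big|\leq\delta(u)^{1/2}\cE(\phi)^{1/2},\qquad\phi\in\cF(\Omega').
\end{equation}

\emph{Step 3: if $d_S<4$, then $\lambda^*>0$.} The use of a function that is constant on $\Omega$ is borrowed from \cite{BL85}. Take in \eqref{PS} a fixed $\phi$ equal to $1$ near $\overline\Omega$. Then $\cE(u,\phi)=0$, so $\int u^{\gamma-1}\leq C\delta(u)^{1/2}$.

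The Sobolev inequality implies that the Dirichlet semigroup of $\Omega$ maps $L^2$ to $L^\infty$ with norm at most $Ct^{-d_S/4}$ \cite[Theorem 2.4.2]{Davies}. As $d_S<4$ and $\lambda_1>0$, the Green operator $\mathcal G$ of $\Omega$ is bounded from $L^2$ to $L^\infty$. Now \eqref{PS} with $\phi=\mathcal Gu$ gives
\[
\|u\|_2^2\leq S\|\mathcal Gu\|_\infty\int u^{\gamma-1}\,d\mu+C\delta(u)^{1/2}\|u\|_2\leq C\delta(u)^{1/2}\|u\|_2 .
\]
So $\delta(u)\geq C^{-2}\|u\|_2^2$, and $\lambda^*\geq C^{-2}$.

\emph{Step 4: a profile.} In the rest of the proof $d_S\geq4$, that is, $\gamma\leq4$. Suppose that $\cS_\lambda=S$ for some $\lambda>0$. By (S1) and density, there is $c_1>0$ such that
\begin{equation}\label{gain}
\cE(u)\geq S\|u\|_\gamma^2+c_1r^{-2s}\|u\|_2^2\qquad\text{for }u\in\cF(\Omega\cap B(x,r)),\ r\leq c .
\end{equation}
Let $0\leq u_n\in\cF\cap C_c(\Omega)$ be a minimizing sequence for $S$. Then $\lambda\|u_n\|_2^2\leq\delta(u_n)\to0$. By Theorem \ref{main} there is a frame in which $v_n=r_n^{Q/\gamma}u_n$ converges in measure to some $w\geq0$ with $0<\|w\|_\gamma\leq1$. Since $\|u_n\|_2=r_n^s\|v_n\|_{L^2(\mu_n)}$, Lemma \ref{calculus} (ii) forces $\lim_nr_n=0$. In particular $\nu(B(o,R))\leq CR^Q$ for all $R$.

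We now use $d_n$, $\mu_n$, $\cE_n=r_n^{2s-Q}\cE$ and $\Gamma_n=r_n^{2s-Q}\Gamma$. The Sobolev inequality, (CS), \eqref{PS} and \eqref{gain} are invariant under this rescaling. Fix $\theta$ with $2\theta8^{2s}\leq1/2$, and let $\eta=\eta_{n,R}$ be the cut-off from (CS) for $B_n(x_n,R)$. Put
\[
\sigma(R)=\lim_n\int v_n^2\,d\Gamma_n(\eta),\qquad e(R)=\lim_n\Gamma_n(v_n)\big(X\setminus B_n(x_n,R)\big),\qquad I(R)=\int_{B(o,R)}w^2\,d\nu .
\]
By (CS) and Lemma \ref{calculus} (iii),
\begin{equation}\label{sigma}
\sigma(R)\leq\theta\big(e(R/2)-e(4R)\big)+CR^{-2s}\big(I(8R)-I(R/4)\big).
\end{equation}
The function $e$ is bounded and monotone. By H\"older's inequality the last term is at most $C\|w\|_{L^\gamma(Z\setminus B(o,R/4))}^2$. Hence $\sigma(R)\to0$ as $R\to\infty$. By the Leibniz rule, for fixed $R$ the test functions used in \eqref{PS} below have bounded energy, so the right side of \eqref{PS} tends to zero.

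\emph{Step 5: decay of the profile.} Let $H>0$ and $f_n=\min\{v_n,H\}$. Since $\Gamma_n(v_n,f_n)=\Gamma_n(f_n)$,
\[
\cE_n(\eta f_n)=\cE_n(v_n,\eta^2f_n)+2\int\eta f_n\,d\Gamma_n(f_n-v_n,\eta)+\int f_n^2\,d\Gamma_n(\eta).
\]
In the limit, the last two terms contribute at most $2\sqrt{S\sigma(R)}+\sigma(R)$. Use the Sobolev inequality on the left and \eqref{PS} on the right. Pass to the limit by Lemma \ref{calculus}, and let $R\to\infty$. We obtain
\begin{equation}\label{Phi}
\|\min\{w,H\}\|_\gamma^2\leq\Phi(H):=\int w^{\gamma-1}\min\{w,H\}\,d\nu .
\end{equation}
Letting $H\to\infty$ gives $\|w\|_\gamma^2\leq\|w\|_\gamma^\gamma$, so $\|w\|_\gamma=1$. Next, by \eqref{Phi},
\[
2\Phi(H)-\Phi(2H)\leq\int_{\{w<2H\}}w^\gamma\,d\nu\leq\Phi(2H)^{\gamma/2},
\]
that is, $\Phi(H)\leq\frac12\Phi(2H)\big(1+\Phi(2H)^{\gamma/2-1}\big)$. Since $\Phi(H)\to0$ as $H\to0$, the sequence $\Phi(2^{-k})$ decays geometrically. So the product of the factors $1+\Phi(2^{-k})^{\gamma/2-1}$ converges, and $\Phi(H)\leq CH$. By \eqref{Phi} and $\gamma\leq4$,
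\[
\nu(w>H)\leq CH^{-\gamma/2}\leq CH^{-2}\qquad\text{for }H\leq1 .
\]
Use this for $R^{-Q/2}\leq H\leq1$, the bound $\nu(B(o,R))\leq CR^Q$ for smaller $H$, and $w\in L^\gamma$ for larger $H$. The layer cake formula gives
\begin{equation}\label{log}
I(R)\leq C\log R\qquad\text{for }R\geq2 .
\end{equation}

\emph{Step 6: the contradiction.} Let $\zeta$ be $\eta$ or $1-\eta$. Then $\cE_n(\zeta v_n)=\cE_n(v_n,\zeta^2v_n)+\int v_n^2\,d\Gamma_n(\eta)$. By \eqref{PS} and H\"older's inequality,
\begin{equation}\label{IMS}
\lim_n\cE_n(\zeta v_n)\leq S\lim_n\|\zeta v_n\|_\gamma^2\,\|v_n\chi_{\{\zeta\neq0\}}\|_\gamma^{\gamma-2}+\sigma(R).
\end{equation}
For $\zeta=\eta$, compare this with \eqref{gain} on $B_n(x_n,3R)$. Since $\|v_n\|_\gamma=1$, we get $c_2>0$ with
\begin{equation}\label{below}
c_2I(R)\leq R^{2s}\sigma(R).
\end{equation}
Now let $\zeta=1-\eta$. Since $\|w\|_\gamma=1$, Lemma \ref{calculus} (ii) shows that $\lim_n\|v_n\chi_{\{\zeta\neq0\}}\|_\gamma^{\gamma-2}\leq1/2$ for large $R$. By the Sobolev inequality, the first term on the right of \eqref{IMS} can be absorbed. By locality we conclude that $e(4R)\leq2\sigma(R)$ for large $R$.

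Put $\sigma_l=8^{2sl}\sigma(8^l)$ and $I_l=I(8^l)$. The last estimate, \eqref{sigma} and the choice of $\theta$ give
\[
\sigma_l\leq\tfrac12\sigma_{l-1}+C(I_{l+1}-I_{l-1})\qquad\text{for }l>l_0,
\]
where we may take $l_0$ with $I_{l_0}>0$. Sum over $l_0<l\leq L$ and use \eqref{below}. For a constant $C'$ independent of $L$,
\[
P_L:=\sum_{l_0<l\leq L}I_l\leq C'I_{L+1}.
\]
Thus $P_{L+1}\geq(1+1/C')P_L$, and $P_L$ grows exponentially. But $P_L\leq CL^2$ by \eqref{log}. This contradiction shows that $\lambda^*=0$.
\end{proof}

We close by checking the hypotheses on Sierpi\'nski carpets.

\begin{ex}
Let $X\subseteq[0,1]^D$ be a generalized Sierpi\'nski carpet \cite{BB,BBKT} with side ratio $1/\ell$, with its self-similar measure and canonical Dirichlet form. Assume $d_S>2$. Then every non-empty open $\Omega\subseteq X$ with $\overline\Omega\subseteq(0,1)^D$ is self-similar, so Theorem \ref{BN} applies to it.

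For the standard carpet, where $\ell=3$ and only the central cube is removed, we have $\lambda^*>0$ if $D=3$ or $D=4$, and $\lambda^*=0$ if $D\geq5$.
\end{ex}

\begin{proof}
We use the following facts from \cite{BB,BBKT}, collected in \cite[Section 2]{Kajino}. The measure is Ahlfors $Q$-regular, and sub-Gaussian heat kernel estimates hold with walk dimension $2s\geq2$. If $F_\alpha(X)$ are the cells of level $k$, then a continuous $u$ belongs to $\cF$ if and only if all $u\circ F_\alpha$ do, and
\[
\cE(u)=\ell^{k(2s-Q)}\sum_\alpha\cE(u\circ F_\alpha).
\]
The Poincar\'e inequality on $X$ gives $\lambda_1>0$. Fix a cell $F_\beta(X)\subseteq\Omega$ and let $\Omega'=X\cap(0,1)^D$. For $u\in\cF\cap C_c(\Omega')$, the function $u\circ F_\beta^{-1}$, extended by zero, lies in $\cF(\Omega)$ and has the same Sobolev quotient. This proves (S2).

For (S1), call a \texttt{block} the union of the $2^D$ grid cubes of one level around a vertex. Its \texttt{pattern} records which of these cubes carry a cell. There are finitely many patterns. By applying $F_\beta$, each pattern of a block contained in $[0,1]^D$ also occurs in a block whose interior meets $X$ only inside $\Omega$. Fix one such model block for each pattern, and let $k_0$ bound their levels.

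Let $B(x,r)$ meet $\Omega$, with $r$ small, and let $\ell^{-k-1}<4r\leq\ell^{-k}$. The ball lies in the interior of a block of level $k$ contained in $[0,1]^D$. The homothety onto the model block has ratio $t\geq\ell^{k-k_0}\geq c/r$. By the formula for $\cE$, it carries functions as required in (S1).

For the standard carpet $3^Q=3^D-1$, and the resistance bound of \cite[Section 5]{BB} gives
\[
9\leq3^{2s}\leq\frac{3(3^D-1)}{3^{D-1}-1}<10\qquad\text{for }D\geq3 .
\]
Hence $2s<Q$ for all $D\geq3$. For $D\leq4$ we have $3^Q\leq80<3^{4s}$, and for $D\geq5$ we have $3^Q\geq242>3^{4s}$.
\end{proof}

\end{document}
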